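\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Jb}{\overline{J}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\kb}{\overline{k}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Rr}{\mathrm{R}}
\DeclareMathOperator{\Hoh}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ind}{ind}
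\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Derived categories of genus $1$ curves over imperfect fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine when two regular proper curves over an arbitrary field are derived
equivalent. The new case is that of genus $1$ curves that are not smooth. These can be
geometrically non-reduced of arbitrarily large multiplicity, and then they are not
birational to torsors. We prove that every regular genus $1$ curve is nevertheless
Fourier-Mukai dual to a maximal order on the regular compactification of its Jacobian. In
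the non-reduced case this is a wildly ramified order on the projective line. We deduce that
a non-smooth curve is determined by its derived category, except in characteristic $2$,
where it has at most one other partner, and we show that this exception occurs.

\paragraph{Key Words.}
Derived equivalence, genus $1$ curves, imperfect fields, Brauer groups, and maximal orders.

\paragraph{Mathematics Subject Classification 2020.}
Primary: 14F08, 14G17. Secondary: 14F22, 14H45, 16H10.
\end{abstract}

\section{Introduction}

A derived equivalence between varieties $X$ and $Y$ over a field $k$ is a $k$-linear exact
equivalence $\Db(X)\simeq\Db(Y)$. Since the work of Mukai~\cite{mukai}, a basic problem has
been to find all the varieties derived equivalent to a given one. For smooth curves, the
problem was solved by Antieau, Krashen, and Ward~\cite{akw}. Only genus $1$ is interesting.
Two smooth genus $1$ curves are derived equivalent exactly when they are torsors for one
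elliptic curve $J$ whose classes generate the same subgroup of $\Hoh^1(k,J)$, up to an
automorphism of $J$.

When $k$ is imperfect, the proper model of a function field in one variable is regular, but
it need not be smooth. Such curves are unavoidable even in the study of smooth varieties over
algebraically closed fields, where they appear as generic fibers. So, in this paper a
\emph{curve} is a regular, proper, integral $k$-scheme $X$ of dimension $1$ with
$\Hoh^0(X,\OO_X)=k$. Its \emph{genus} is $\dim_k\Hoh^1(X,\OO_X)$, and its
\emph{multiplicity} is the length of the local ring of $X_{\kb}$ at the generic point.

Non-smooth genus $1$ curves of multiplicity $1$ are the familiar quasi-elliptic curves. Those
of higher multiplicity were analyzed by Schr\"oer~\cite{schroeer-nonreduced,schroeer}; see
also~\cite{ji-waldron,tanaka}. Schr\"oer showed that they occur only in characteristic $p=2$
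or $3$, that every power of $p$ is the multiplicity of such a curve, and that their Jacobians
are unipotent. He also raised the prospect of an Ogg-Shafarevich theory for them. A
geometrically non-reduced curve has no smooth points. Hence it is birational neither to a
torsor for its Jacobian nor to a moduli space of line bundles, and the description
in~\cite{akw} has no direct analogue.

Two things do survive. One is the Jacobian $J=J_X=\Pic^0_{X/k}$, a smooth group of dimension
$1$. The other is the obstruction $\alpha_X\in\Br(J)$ to the existence of a Poincar\'e bundle.
Let $\Jb$ be the regular compactification of $J$, and let $\Db(\Jb,\alpha_X)$ be the derived
category of modules over a maximal order on $\Jb$ associated to $\alpha_X$, as in
Section~\ref{sec:orders}. Our first result is that these data recover $\Db(X)$.

\begin{theorem}\label{thm:duality}
Let $X$ be a genus $1$ curve over a field $k$. Then $\Db(X)\simeq\Db(\Jb,\alpha_X)$, and the
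index of $X$ equals the index of $\alpha_X$. If $X$ is geometrically reduced, then $\Jb$ has
genus $1$ and $\alpha_X$ extends to $\Jb$. Otherwise, $\Jb\cong\PP^1_k$ and $\alpha_X$ is
ramified at the unique point of $\Jb-J$.
\end{theorem}

The next theorem contains the classification of~\cite{akw} as its smooth case.

\begin{theorem}\label{thm:torelli}
Two genus $1$ curves $X$ and $Y$ over $k$ are derived equivalent if and only if there is an
isomorphism of algebraic groups $\phi:J_Y\rightarrow J_X$ such that $\phi^*\alpha_X$ and
$\alpha_Y$ generate the same subgroup of $\Br(J_Y)$.
\end{theorem}

For smooth curves the number of partners grows with the order of the torsor. For non-smooth
curves we find an absolute bound, although their index and multiplicity are unbounded.

\begin{theorem}\label{thm:partners}
Let $X$ be a genus $1$ curve over $k$ that is not smooth. Up to isomorphism, at most two
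curves are derived equivalent to $X$, counting $X$ itself. There is only one unless $k$ has
characteristic $2$ and the multiplicity of $X$ is divisible by $4$. Over the rational
function field $\FF_2(a,b,c,d)$ there is a curve of multiplicity $4$ for which there are two.
\end{theorem}

\begin{corollary}\label{cor:allcurves}
In characteristic different from $2$, two non-isomorphic derived equivalent curves are both
smooth of genus $1$.
\end{corollary}

The proof shows that, outside of characteristic $2$, the pair $(J_X,\alpha_X)$ determines $X$.
Thus $\alpha_X$ serves as a Weil-Ch\^atelet class for all genus $1$ curves. The two curves in
the exceptional case have the \emph{same} class, which never happens for smooth curves. We
also obtain a consequence for smooth varieties of any dimension.

\begin{theorem}\label{thm:fibrations}
Let $V$ be a smooth projective variety of dimension $n$ over an algebraically closed field.
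Suppose that $\omega_V$ or $\omega_V^{-1}$ is semiample of Iitaka dimension $n-1$, and that the
generic fiber of the associated fibration is not smooth. Then the smooth projective varieties
derived equivalent to $V$ lie in at most two birational classes. They are all birational to
$V$ if the characteristic is not $2$ or if the general fiber is reduced.
\end{theorem}

For smooth curves, the equivalence in Theorem~\ref{thm:duality} is known; see
C\u{a}ld\u{a}raru~\cite{caldararu}, Krashen-Lieblich~\cite{krashen-lieblich}, and
Ramachandran-Rosenberg~\cite{rr}. Twisted partners of genus $1$ curves are studied
in~\cite{stv}. Burban and Kreu{\ss}ler~\cite{burban-kreussler} treated singular Weierstrass
cubics, and Kussin~\cite{kussin} found equivalences between curves and orders over perfect
fields. Our proof of Theorem~\ref{thm:duality} borrows Langton's elementary
modifications~\cite{langton} and Arinkin's use of depth to control a convolution of
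kernels~\cite{arinkin}. The additional observation is that maximality of the order forces the
convolution to be invertible at the boundary.

The scope of these results is limited in two ways. We do not characterize the pairs
$(J,\alpha)$ that come from geometrically non-reduced curves. Also, our methods are
one-dimensional. They do not settle C\u{a}ld\u{a}raru's question, discussed in~\cite{akw}, for
equivalences that fail to respect a fibration, and they say nothing about the derived
invariance of Hodge numbers.

The paper is arranged as follows. Section~\ref{sec:background} collects facts about curves and
orders. We construct the Fourier-Mukai transform in Section~\ref{sec:fm}, and we classify
derived equivalent curves in Section~\ref{sec:curves}. The application to fibrations is in
Section~\ref{sec:fibrations}.

\section{Background on curves and orders}\label{sec:background}

\subsection{Regular curves}

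Coherent sheaves on a curve form a hereditary category. So, every object of the derived
category is a sum of shifts of indecomposable sheaves, each of which is either torsion or
locally free.

\begin{lemma}\label{lem:birational}
Suppose that a derived equivalence between curves $X$ and $Y$ matches the indecomposable
objects of rank $0$ on the two sides. Then $X\cong Y$.
\end{lemma}

\begin{proof}
Passing to the quotients by torsion complexes gives a $k$-linear equivalence
$\Db(k(X))\simeq\Db(k(Y))$. Taking endomorphisms of an indecomposable object, we get
$k(X)\cong k(Y)$.
\end{proof}

From now on $X$ has genus $1$ and multiplicity $m$, and we write $\Xb=X_{\kb}$. The base change
of $X$ along a separable field extension is again a genus $1$ curve. In particular, $\Xb$ is
irreducible. The dualizing sheaf $\omega_X$ has degree $0$ and a non-zero section, so it is
trivial. Hence $[1]$ is a Serre functor on $\Db(X)$. By Riemann-Roch,
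\begin{equation}\label{eq:rr}
\chi(E,F)=\rk(E)\chi(F)-\rk(F)\chi(E),
\end{equation}
where all dimensions are taken over $k$. The \emph{index} $\ind(X)$ is the positive generator
of the group of values of $\chi$ on $\Db(X)$. Equivalently, it is the greatest common divisor
of the degrees of the closed points.

The following is a standard argument of Bridgeland~\cite{bridgeland}.

\begin{lemma}\label{lem:surjective}
A non-zero, fully faithful, exact functor to $\Db(X)$ that has a right adjoint is an
equivalence.
\end{lemma}

\begin{proof}
Let $\mathcal{D}$ be the essential image. Every object $F$ sits in a triangle
$F'\rightarrow F\rightarrow F''$ with $F'\in\mathcal{D}$ and $F''\in\mathcal{D}^\perp$, and
Serre duality shows that the triangle splits. So, each indecomposable object lies in one of
these two mutually orthogonal subcategories. The one containing $\OO_X$ contains every
skyscraper sheaf, and hence the other is zero.
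\end{proof}

Let $\cS$ be the category of semi-stable vector bundles of degree $0$ on $X$. These are the
coherent sheaves $F$ with $\chi(F)=0$ that have no quotient of negative Euler characteristic.
It is an abelian category of finite length, closed under duals, in which the line bundles are
simple objects.

\subsection{The Picard stack}

The group $J=\Pic^0_{X/k}$ is smooth and connected of dimension $1$. Its points over a
separably closed field are the line bundles of degree $0$; see~\cite[Sections 8.4 and
9.2]{blr}.

\begin{lemma}\label{lem:geometric}
The following hold.
\begin{enumerate}
\item If $Z\subsetneq\Xb$ is a non-empty closed subscheme, then $\chi(\OO_Z)>0$.
\item A non-trivial line bundle in $J(\kb)$ has no cohomology.
\item If $m>1$, then $\Xb_{\red}\cong\PP^1_{\kb}$.
\item If $X$ is not smooth, then $J_{\kb}\cong\Ga$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), define $Z$ over a finite extension $L$ of $k$. As a sheaf on $X$, its structure sheaf
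is a quotient of $\OO_X\otimes_kL\in\cS$, so $\chi(\OO_Z)\geq 0$. If equality holds, then the
ideal of $Z$ is a subobject in $\cS$, and so it equals $\OO_X\otimes_kW$ for a subspace
$W\subseteq L$. Since $W$ is an ideal of $L$, either $Z$ is empty or $Z=X_L$.

For (2), let $s$ be a non-zero section of $M\in J(\kb)$. Its image is $\OO_Z$ and its cokernel
is $M\otimes\OO_{Z'}$, where $Z\neq\emptyset$ and $Z'\neq\Xb$. Tensoring with $M$ preserves
Euler characteristics, so $\chi(\OO_Z)+\chi(\OO_{Z'})=0$. By (1), $Z=\Xb$ and $Z'=\emptyset$,
and $s$ is an isomorphism. As $\chi(M)=0$, this proves (2).

If $m>1$, then (1) says that $\Xb_{\red}$ has arithmetic genus $0$, which gives (3). In this
case $J(\kb)$ consists of line bundles trivial on $\Xb_{\red}$, so it is killed by a power of
the characteristic, and $J_{\kb}\cong\Ga$. If $m=1$ and $X$ is not smooth, then $\Xb$ is a
singular integral curve of arithmetic genus $1$. It is unibranch because $X$ is normal. Hence
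it is a cuspidal cubic, and again $J_{\kb}\cong\Ga$.
\end{proof}

The stack of line bundles of degree $0$ is a $\Gm$-gerbe over $J$. We let
$\alpha_X\in\Br(J)$ be its class, so that there is a universal $\alpha_X$-twisted line bundle
$\cP$ on $X\times J$. If a morphism $T\rightarrow J$ is classified by a $\beta$-twisted line
bundle on $X\times T$, with $\beta\in\Br(T)$, then $\alpha_X$ pulls back to $\beta$. In
particular, $\alpha_X$ vanishes at the origin $o$, and
\begin{equation}\label{eq:primitive}
[d]^*\alpha_X=d\alpha_X\quad\text{for all }d\in\ZZ.
\end{equation}
We write $\pi_X$ and $\pi_J$ for the projections from $X\times J$ or $X\times\Jb$.

\begin{lemma}\label{lem:generic}
If $F\in\cS$, then $\Rr\pi_{J*}(\pi_X^*F\otimes\cP^{\pm1})$ vanishes at the generic point of
$J$.
\end{lemma}

\begin{proof}
Since Harder-Narasimhan filtrations are Galois invariant, we may assume that $k$ is separably
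closed. Then $J(k)$ is infinite, and only finitely many of its members are composition factors
of $F$. So, $F\otimes M$ has no cohomology for some $M\in J(k)$. Now use semicontinuity.
\end{proof}

\subsection{Maximal orders}\label{sec:orders}

The curve $\Jb$ is geometrically integral. Choose a $(-\alpha_X)$-twisted vector bundle $\cW$
on $J$, of rank $N>0$ say, and extend the Azumaya algebra $\mathcal{E}nd(\cW)$ to a maximal
order $\cA$ on $\Jb$. We write $\Db(\Jb,\alpha_X)$ for the bounded derived category of
coherent right $\cA$-modules. Different choices give Morita equivalent orders.

We use the following facts from Reiner~\cite[Sections 13, 17, 18, 21, and 22]{reiner}, none
of which requires the residue fields to be perfect. The order $\cA$ is hereditary, and its
two-sided fractional ideals are invertible bimodules. At a closed point $a$ with uniformizer
$t_a$, there is a unique maximal two-sided ideal $\mm_a$ and a unique simple module $s_a$.
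Locally, $\mm_a^{e_a}=t_a\cA$ for some integer $e_a$. The completion of $\cA$ at $a$ is a
matrix algebra over the valuation ring of a division algebra, of degree $i$ say. If the residue
division algebra has dimension $f$ over $k(a)$, then $e_af=i^2$. Since
$\dim_k\End(s_a)=f\deg(a)$ and $\dim_ks_a=(N/i)f\deg(a)$, we obtain
\begin{equation}\label{eq:ef}
\frac{\deg(a)}{e_a}=\frac{(\dim_ks_a/N)^2}{\dim_k\End(s_a)}.
\end{equation}

\section{The Fourier-Mukai transform}\label{sec:fm}

The main result of this section is the following.

\begin{theorem}\label{thm:fm}
There is an equivalence $\Psi:\Db(\Jb,\alpha_X)\rightarrow\Db(X)$ with
$\Psi(s_o)\cong\OO_X$.
\end{theorem}

Two lemmas precede the proof. The first constructs the kernel. Note that
$\cP\otimes\pi_J^*\cW$ is an untwisted vector bundle on $X\times J$ with a left action of
$\cA$.

\begin{lemma}\label{lem:kernel}
The bundle $\cP\otimes\pi_J^*\cW$ extends to a coherent left $\pi_J^*\cA$-module $\cV$ on
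$X\times\Jb$, flat over $\Jb$, such that for each $a\in\Jb-J$ the sheaf $F_a=\cV/t_a\cV$,
viewed as a sheaf on $X$, lies in $\cS$.
\end{lemma}

\begin{proof}
Flat coherent extensions with an action of $\cA$ exist. For any one of them,
Lemma~\ref{lem:generic} shows that $\pi_{J*}\cV=0$ and that $\Rr^1\pi_{J*}\cV$ has finite
dimension $\ell(\cV)$ over $k$. Choose $\cV$ with $\ell(\cV)$ minimal.

By flatness, $\chi(F_a)=0$. If $F_a\notin\cS$, let $F_a\rightarrow G$ be the negative part of
the Harder-Narasimhan filtration of $F_a$ on $X$, so that $\chi(G)<0$. The kernel of this map
is preserved by all endomorphisms of $F_a$. So, $G$ is a $\pi_J^*\cA$-module, and
$\cV'=\ker(\cV\rightarrow G)$ is another extension. The long exact sequence gives
$\ell(\cV')=\ell(\cV)+\chi(G)$, contradicting minimality.
\end{proof}

For every closed point $a$ of $\Jb$, the sheaf $F_a$ is now a vector bundle on $X$. Hence
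$\cV$ is a maximal Cohen-Macaulay sheaf on the integral Gorenstein surface $X\times\Jb$. Its
derived dual $\cV^\vee$ is then also a maximal Cohen-Macaulay sheaf. Both are torsion-free, so
both are flat over $X$ and over $\Jb$. By duality for the finite map $X_{k(a)}\rightarrow X$,
the sheaf $\cV^\vee/t_a\cV^\vee$ is isomorphic to the dual of the bundle $F_a$.

Define
\begin{equation*}
\Psi(M)=\Rr\pi_{X*}(\pi_J^*M\otimes^{\mathrm{L}}_{\cA}\cV).
\end{equation*}
Then $\Psi(s_o)\cong\OO_X$. Every object of $\Db(X)$ is perfect, so Grothendieck duality gives
the right adjoint
\begin{equation}\label{eq:adjoint}
\Psi^R(F)=\Rr\pi_{J*}(\pi_X^*F\otimes\cV^\vee)\otimes\omega_{\Jb}[1].
\end{equation}
Up to the twist by $\omega_{\Jb}$, the composite $\Psi^R\Psi$ has kernel $\Rr\pi_{13*}\cG[1]$.
Here
\begin{equation*}
\cG=\pi_{12}^*\cV\otimes\pi_{23}^*\cV^\vee
\end{equation*}
is a sheaf of bimodules on $\Jb\times X\times\Jb$. The tensor product need not be derived, by
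flatness over $X$.

\begin{lemma}\label{lem:convolution}
The complex $\Rr\pi_{13*}\cG[1]$ is the direct image along the diagonal
$\Delta\subset\Jb\times\Jb$ of an invertible $\cA$-bimodule.
\end{lemma}

\begin{proof}
We begin over $J\times J$, where the computation is the usual one for Poincar\'e bundles.
\'Etale locally on $J\times J$, the sheaf $\cG$ is a sum of $N^2$ copies of
$\cL=\pi_{12}^*\cP\otimes\pi_{23}^*\cP^{-1}$. By Lemma~\ref{lem:geometric}(2),
$\Rr\pi_{13*}\cL$ is supported on $\Delta$. Near a point of $\Delta$, it is represented by a
complex $h:\OO\rightarrow\OO$ in degrees $0$ and $1$. Let $Z$ be the zero scheme of $h$, which
has the same support as $\Delta$. A local generator of $\pi_{13*}(\cL|_Z)$ restricts to a
non-zero constant on each closed fiber, so it trivializes $\cL|_Z$. By the definition of the
Picard scheme, $Z\subseteq\Delta$. Hence $Z=\Delta$, and locally
$\Rr\pi_{13*}\cL\simeq\OO_\Delta[-1]$.

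Next, let $U=(J\times\Jb)\cup(\Jb\times J)$, whose complement is finite. Over each of these two
open sets, one factor of $\cG$ is locally free and the other is flat over the base. So,
$\Rr\pi_{13*}\cG$ is perfect of amplitude $[0,1]$ on $U$. It is generically zero, so
$\pi_{13*}\cG$ vanishes on $U$. If $a\in\Jb-J$, then Lemma~\ref{lem:generic}, applied to $F_a$
and its dual, shows that $\Rr\pi_{13*}\cG$ vanishes at the generic points of $a\times\Jb$ and
$\Jb\times a$. Thus $\Delta$ is the only curve in its support.

Now, let $a$ and $b$ be any closed points of $\Jb$. Since $\cV^\vee$ and $F_a$ are flat over
$X$, the sequence $(t_a,t_b)$ is regular on $\cG$. So, the local cohomology of $\cG$ along
$a\times X\times b$ vanishes in degrees less than $2$. The same is then true of the local
cohomology of $\Rr\pi_{13*}\cG$ along $a\times b$. It follows that $\pi_{13*}\cG=0$ everywhere,
and that $\Rr^1\pi_{13*}\cG$ has no non-zero subsheaf of finite support.

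The ideal of $\Delta$ kills $\Rr^1\pi_{13*}\cG$ outside of a finite set, and hence everywhere.
Therefore $\Rr\pi_{13*}\cG[1]=\Delta_*\cB$ for an $\OO_{\Jb}$-central $\cA$-bimodule $\cB$ that
is torsion-free of rank $N^2$. The only such bimodule over the generic fiber of $\cA$ is that
central simple algebra itself. So, $\cB$ is isomorphic to a two-sided fractional ideal, and it
is invertible because $\cA$ is maximal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fm}]
By the lemma, $T=\Psi^R\Psi$ is an autoequivalence. Let $\eta:\mathrm{id}\rightarrow T$ be the
unit. For any adjunction, $T(\eta_M)$ is a split monomorphism. As $T$ is an equivalence,
$\eta_M$ is a split monomorphism as well. If $M$ is indecomposable, then so is $T(M)$, and
$\eta_M$ is an isomorphism. Hence $\Psi$ is fully faithful, and Lemma~\ref{lem:surjective}
applies.
\end{proof}

We record two numerical consequences. For any $M$,
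\begin{equation}\label{eq:chi}
-\chi(\Psi(M))=\chi(M,s_o)=\rk_{\OO_{\Jb}}(M)/N.
\end{equation}
If $M$ is a module of finite length, then $\dim_kM=\chi(\cA,M)$, and~\eqref{eq:rr}
and~\eqref{eq:chi} give
\begin{equation}\label{eq:rank}
\rk\Psi(M)=\dim_kM/N.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
The equivalence is Theorem~\ref{thm:fm}, and~\eqref{eq:chi} shows that
$\ind(X)=\ind(\alpha_X)$.

Since the Euler form is alternating,
\begin{equation}\label{eq:cy}
\chi(\Jb,\cA)=\chi(\Psi(\cA),\Psi(\cA))=0.
\end{equation}
So, the cokernel of the injection $\cA\rightarrow\cA^\vee$ defined by the reduced trace has
dimension $\chi(\cA^\vee)=2N^2\chi(\OO_{\Jb})$. This cokernel vanishes exactly when $\cA$ is
Azumaya. Hence either $\Jb$ has genus $1$ and $\cA$ is Azumaya, or $\Jb$ has genus $0$ and
$\cA$ is not Azumaya. In the second case $\Jb\cong\PP^1_k$, because $o$ is a rational point.

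It remains to show that the first case occurs exactly when $m=1$. For this we may assume that
$k$ is separably closed. If $m=1$, then $X$ has a rational point, so $\alpha_X$ has index $1$
and $\cA$ is Azumaya. Conversely, the Brauer group of a proper curve over a separably closed
field vanishes~\cite[Corollaire 5.8]{grothendieck}. So, if $\cA$ is Azumaya, then
$\ind(X)=1$. By Riemann-Roch $X$ then has a rational point, and a regular curve is smooth at
its rational points.

Finally, when $m>1$ the set $\Jb-J$ is a single point by Lemma~\ref{lem:geometric}(4).
\end{proof}

\section{Derived equivalences of genus $1$ curves}\label{sec:curves}

\subsection{The Brauer class}

We first show that a derived equivalence remembers the Jacobian and the subgroup generated by
$\alpha_X$.

\begin{proposition}\label{prop:necessary}
Let $\Phi:\Db(Y)\rightarrow\Db(X)$ be an equivalence of genus $1$ curves, and let
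$r=\rk\Phi(\OO_Y)$. Then $M\mapsto\det\Phi(M)\otimes\det\Phi(\OO_Y)^{-1}$ defines an
isomorphism of groups $\phi:J_Y\rightarrow J_X$, and $\phi^*\alpha_X=r\alpha_Y$. Moreover,
$\phi^*\alpha_X$ and $\alpha_Y$ generate the same subgroup.
\end{proposition}

\begin{proof}
By Lunts and Orlov~\cite[Corollary 9.13]{lunts-orlov}, an equivalence between the categories
of perfect complexes on integral projective schemes of positive dimension is given by a kernel.
So, $\Phi$ can be applied in families. For affine $T$, the perfect complexes on $Y\times T$
are generated by pullbacks from $Y$. It follows that $\Phi_T$ preserves perfect complexes, and
that $\Phi_\ell$ is an equivalence for each separable field extension $\ell/k$.

Applying $\Phi$ to the universal twisted line bundle gives an $\alpha_Y$-twisted perfect
complex of rank $r$ on $X\times J_Y$. Its determinant is $r\alpha_Y$-twisted. This defines the
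morphism $\phi$ and shows that $\phi^*\alpha_X=r\alpha_Y$.

Let $\ell$ be separably closed and separable over $k$. Then
$K_0(X_\ell)=\ZZ\oplus\Pic(X_\ell)$, and the radical of the Euler form is $J_X(\ell)$. The same
holds for $Y$, and $\phi(\ell)$ is the isomorphism of radicals induced by $\Phi_\ell$. Taking
$\ell=k^s$, we see that $\phi$ is an isogeny that is injective on $k^s$-points. Taking for
$\ell$ the separable closure of $k(J_X)$, we see that $\phi$ is separable. Hence it is an
isomorphism. The last statement follows on applying the same argument to $\Phi^{-1}$, which
induces $\phi^{-1}$.
\end{proof}

\begin{definition}
An equivalence $\Phi:\Db(Y)\rightarrow\Db(X)$ is \emph{pointed} if $\Phi(\OO_Y)\cong\OO_X$.
\end{definition}

By Theorem~\ref{thm:fm}, an isomorphism of pairs $(J_Y,\alpha_Y)\cong(J_X,\alpha_X)$ gives a
pointed equivalence.

\begin{lemma}\label{lem:pointed}
Suppose that $X$ is not smooth, and that $\phi:J_Y\rightarrow J_X$ is an isomorphism such that
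$\phi^*\alpha_X$ and $\alpha_Y$ generate the same subgroup. Then
$(J_Y,\alpha_Y)\cong(J_X,\alpha_X)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:geometric}(4), $J_X$ is killed by the characteristic $p$. So,
$p\alpha_X=0$ by~\eqref{eq:primitive}, and $\alpha_Y=d\phi^*\alpha_X$ for some $d$ prime to
$p$. The required isomorphism is $[d]\circ\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torelli}]
The condition is necessary by Proposition~\ref{prop:necessary}. If $X$ is not smooth, it is
sufficient by the lemma. Suppose that $X$ is smooth and that $\alpha_Y=d\phi^*\alpha_X$, with
$d$ prime to the order of $\alpha_X$. Changing $d$ modulo that order, we can assume that it is
prime to $\ind(X)$. By~\cite[Theorem 1.1]{akw} and its proof, $X'=\Pic^d_{X/k}$ is a fine
moduli space, and a universal line bundle gives an equivalence $\Db(X)\rightarrow\Db(X')$. This
takes $\OO_X$ to an object of rank $d$. By Proposition~\ref{prop:necessary},
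\begin{equation*}
(J_{X'},\alpha_{X'})\cong(J_X,d\alpha_X)\cong(J_Y,\alpha_Y).
\end{equation*}
Hence $\Db(X)\simeq\Db(X')\simeq\Db(Y)$.
\end{proof}

\subsection{Pointed equivalences}

We now ask how far the pair $(J_X,\alpha_X)$ determines $X$.

\begin{theorem}\label{thm:pointed}
Let $X$ be a genus $1$ curve of multiplicity $m$. Up to isomorphism, at most two curves $Y$
admit a pointed equivalence $\Db(Y)\rightarrow\Db(X)$. The only one is $X$, unless $k$ has
characteristic $2$ and $4$ divides $m$.
\end{theorem}

A pointed equivalence $\Phi$ preserves $\chi=\chi(\OO,-)$. It induces an isomorphism of the
Grothendieck groups modulo the radicals of their Euler forms, and these quotients embed in
$\ZZ^2$ by $(\rk,\chi)$. So, there is a rational number $\lambda(\Phi)$ such that
\begin{equation*}
\rk\Phi(F)=\rk(F)+\lambda(\Phi)\chi(F)
\end{equation*}
for all $F$. It is additive under composition. If $\lambda(\Phi)=0$, then $X\cong Y$ by
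Lemma~\ref{lem:birational}. We will prove the theorem by restricting the possible values of
$\lambda$ and then producing an autoequivalence for which $\lambda$ is small.

\begin{lemma}\label{lem:values}
If $\Phi:\Db(Y)\rightarrow\Db(X)$ is pointed, then $m\lambda(\Phi)\in\ZZ$. If $m>1$, then
$m\lambda(\Phi)\neq\pm1$.
\end{lemma}

\begin{proof}
Assume that $\lambda=\lambda(\Phi)\neq0$, and let $\epsilon$ be its sign. Let $y\in Y$ be a
closed point with residue field $\ell$. Then $\Phi(\OO_y)$ is a shift of a vector bundle $E$
with
\begin{equation*}
\End(E)=\ell,\qquad\rk(E)=|\lambda|[\ell:k],\qquad\chi(E)=\epsilon[\ell:k].
\end{equation*}
We view $E$ as a sheaf on $X_\ell$. For each $k$-embedding $\sigma:\ell\rightarrow\kb$, the
sheaf $E_\sigma=E\otimes_{\ell,\sigma}\kb$ on $\Xb$ is pure of dimension $1$ and has Euler
characteristic $\epsilon$. The embeddings are conjugate, so the length $j$ of $E_\sigma$ at the
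generic point does not depend on $\sigma$. A composition series of $\ell\otimes_k\kb$ filters
$E\otimes_k\kb$ by $[\ell:k]$ sheaves of the form $E_\sigma$. Comparing generic lengths gives
$j[\ell:k]=m\rk(E)$. Thus $m|\lambda|=j$ is an integer.

Suppose that $m>1$ and $j=1$. By purity, $E_\sigma$ is then a line bundle on
$\Xb_{\red}\cong\PP^1$, namely $\OO(\epsilon-1)$. So, $\OO(\epsilon-1)$ is both a subsheaf and
a quotient of $E\otimes_k\kb$. If $E'$ is the bundle attached to a second closed point $y'$, it
follows that $\Hom(E,E')\neq0$. But $\OO_y$ and $\OO_{y'}$ are orthogonal.
\end{proof}

The next lemma is close in spirit to the canonical bundle formulas of Tanaka~\cite{tanaka} and
Ji-Waldron~\cite{ji-waldron}. It also recovers Schr\"oer's bound $p\leq3$.

\begin{lemma}\label{lem:cover}
Suppose that $k$ is separably closed of characteristic $p$ and that $m>1$. There is a finite
extension $L/k$ such that $C=(X_L)_{\red}$ is isomorphic to $\PP^1_L$ and such that the degree
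$\delta$ of $\nu:C\rightarrow X$ satisfies $[L:k]=\delta m$ and
\begin{equation*}
(p,\delta)\in\{(2,2),(2,4),(3,3)\}.
\end{equation*}
\end{lemma}

\begin{proof}
Choose $L$ of minimal degree such that $C=(X_L)_{\red}$ is geometrically reduced over $L$. By
Lemma~\ref{lem:geometric}(3), $C$ is a smooth conic over the separably closed field $L$, so
$C\cong\PP^1_L$. Computing the generic length of $C\otimes_k\kb$ in two ways gives
$[L:k]=\delta m$. The map $\nu$ is finite, flat, and purely inseparable. It is not an
isomorphism, so $\delta=p^t$ with $t\geq1$.

We claim that every $\OO_X$-linear derivation $D$ of $\OO_C$ is zero. Such a $D$ preserves
$L=\Hoh^0(C,\OO_C)$. Let $L_0\subseteq L$ be its field of constants. Local sections killed by
$D$ that are linearly independent over $L_0$ remain so over $L$, as one sees by applying $D$ to
a shortest relation having a coefficient equal to $1$. Hence
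$(X_{L_0})_{\red}\otimes_{L_0}L=C$. By minimality $L_0=L$. Since $\OO_X$ and $L$ generate
$\OO_C$, we get $D=0$. It follows that $\Omega_{C/X}$ modulo torsion is a sum of line bundles
$\OO(a_i)$ with all $a_i\geq1$.

Let $I$ be the ideal of the diagonal in $C\times_XC$. It is nilpotent, and
$I/I^2=\Omega_{C/X}$. As $\omega_X$ is trivial, the relative dualizing sheaf of $\nu$ is
$\OO(-2)$. Duality for the projection $C\times_XC\rightarrow C$, of which the diagonal is a
section, then identifies the annihilator of $I$ with $\OO(2)$. Let $s$ be maximal with
$I^s\neq0$. Then $I^s$ is a quotient of $\Omega_{C/X}^{\otimes s}$ and a subsheaf of $\OO(2)$.
Therefore $s\leq2$.

On the other hand, write $k(C)/k(X)$ as a tower of extensions of degree $p$ with successive
generators $u_1,\ldots,u_t$. The elements $\xi_i=1\otimes u_i-u_i\otimes1$ lie in $I$ at the
generic point. The monomials in the $\xi_i$ with exponents less than $p$ form a basis of
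$k(C)\otimes_{k(X)}k(C)$ over the first factor. So, $\prod_i\xi_i^{p-1}\neq0$, and
$t(p-1)\leq s\leq2$.
\end{proof}

\begin{lemma}\label{lem:twists}
There is a pointed autoequivalence of $\Db(X)$ with $\lambda=1$. If $m>1$, there is also one
with $0<\lambda\leq\delta/m$, where $\delta$ is the number attached to $X_{k^s}$ in
Lemma~\ref{lem:cover}.
\end{lemma}

\begin{proof}
We transport autoequivalences of $\Db(\Jb,\alpha_X)$ along $\Psi$. Tensoring with $\OO(-o)$
fixes $s_o$ and sends a class $[M]$ to $[M]-\chi(M,s_o)[s_o]$. By~\eqref{eq:chi}, it has
$\lambda=1$.

Suppose that $m>1$, so that $\Jb\cong\PP^1_k$, and let $\infty$ be the boundary point. The
autoequivalence $-\otimes_\cA\mm_\infty$ fixes $s_o$. Its $e_\infty$th power is tensoring with
$\OO(-\infty)\cong\OO(-\deg(\infty)\cdot o)$. Hence it has $\lambda=\deg(\infty)/e_\infty$.

This number does not change on passing to $k^s$. Indeed, by~\eqref{eq:cy} both
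$\cA\otimes_kk^s$ and any maximal order containing it have Euler characteristic $0$, so
$\cA\otimes_kk^s$ is maximal. There is still just one boundary point. Since
$(\cA/\mm_\infty)\otimes_kk^s$ is semisimple, the maximal ideal there is
$\mm_\infty\otimes_kk^s$. So, we may assume that $k$ is separably closed.

Let $S=\nu_*\OO_C(-1)$, a vector bundle of rank $\delta$ on $X$ with an action of $L$. Over
$\kb$ it is an iterated extension of copies of $\OO_{\PP^1}(-1)$, so its twist by any element
of $J(\kb)$ has no cohomology. By~\eqref{eq:adjoint} and the flatness of $\cV^\vee$ over
$\Jb$, we have $S=\Psi(M)$ for a module $M$ of finite length supported at $\infty$.

Let the socle of $M$ be $s_\infty^{\oplus b}$, and put $\rho=\dim_ks_\infty/N$.
By~\eqref{eq:rank}, $b\rho\leq\delta$. Since $\Hom(s_\infty,M)$ is a non-zero $L$-vector space,
\begin{equation*}
b\dim_k\End(s_\infty)\geq[L:k]=\delta m\geq b\rho m.
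\end{equation*}
Now~\eqref{eq:ef} gives
\begin{equation*}
\frac{\deg(\infty)}{e_\infty}=\frac{\rho^2}{\dim_k\End(s_\infty)}
\leq\frac{\rho}{m}\leq\frac{\delta}{m}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pointed}]
By Lemma~\ref{lem:values}, the values of $m\lambda$ on the pointed autoequivalences of $\Db(X)$
form a subgroup $c\ZZ\subseteq\ZZ$. By Lemma~\ref{lem:twists}, $c$ divides $m$ and
$1\leq c\leq4$, and $c=4$ is possible only in characteristic $2$.

To a pointed equivalence $\Phi:\Db(Y)\rightarrow\Db(X)$, attach the class of $m\lambda(\Phi)$
in $\ZZ/c$. If $\Phi_1$ and $\Phi_2$ have the same class, then
$\lambda(\Phi_2^{-1}\tau\Phi_1)=0$ for a suitable pointed autoequivalence $\tau$, and the two
curves are isomorphic. This proves the theorem when $m=1$. When $m>1$, the classes $\pm1$ do
not occur. For otherwise we could compose with an autoequivalence to get $m\lambda=\pm1$,
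contrary to Lemma~\ref{lem:values}. This leaves only the class $0$ if $c\leq3$, and the classes
$0$ and $2$ if $c=4$.
\end{proof}

\subsection{Examples and applications}

The exceptional case of Theorem~\ref{thm:pointed} does occur. The kernel below is an
inseparable variant of the classical correspondence between a pencil of quadrics and its base
locus.

\begin{example}\label{ex:transpose}
Let $k=\FF_2(a,b,c,d)$. The subschemes of $\PP^3_k$ defined by
\begin{align*}
X&:\quad x^2=as^2+bt^2,\qquad y^2=cs^2+dt^2,\\
Y&:\quad z^2=au^2+cv^2,\qquad w^2=bu^2+dv^2
\end{align*}
are non-isomorphic, derived equivalent genus $1$ curves of multiplicity $4$.
\end{example}

\begin{proof}
On the chart $s=1$ of $X$ we can solve for $a$ and $c$, so the coordinate ring is a
localization of $\FF_2[b,d,t,x,y]$. The chart $t=1$ is similar, and these two charts cover
$X$. Thus $X$ is regular. It is a complete intersection of two quadrics, so it is a genus $1$
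curve. Over $\kb$ it is the intersection of two double planes, so $m=4$. The same holds for
$Y$.

The curve $X$ has a point over $\ell=k(\sqrt{a},\sqrt{c})$. For an $\ell$-point of $Y$,
differentiating the second equation gives $u^2\,\mathrm{d}b+v^2\,\mathrm{d}d=0$ in
$\Omega_{\ell/\FF_2}$. This forces $u=v=0$, and then $z=w=0$. So, $Y(\ell)$ is empty, and
$X\not\cong Y$.

Let $q_1$ and $q_2$ be the two equations of $X$, and put $f=ux+vy+zs+wt$. On $\PP^3\times Y$ we
have
\begin{equation*}
f^2=u^2q_1+v^2q_2.
\end{equation*}
Hence $Z=\{f=0\}\subset X\times Y$ is a flat family of plane conics over $Y$. Let
$\Phi:\Db(Y)\rightarrow\Db(X)$ be the functor with kernel $\OO_Z$. It has a right adjoint since
$X\times Y$ is Gorenstein, and then a left adjoint by Serre duality. On torsion sheaves it is
exact and faithful.

Let $\eta=\Spec A$ and $\eta'=\Spec A'$ be finite subschemes of $Y$, and view both as points of
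$Y$ with values in $R=A\otimes_kA'$. As $A$ is Gorenstein, $\Hom_k(A,k)\cong A$, and therefore
\begin{equation*}
\Hom_X(\Phi(\OO_\eta),\Phi(\OO_{\eta'}))\cong\Hom_{X_R}(\OO_{Z_\eta},\OO_{Z_{\eta'}}).
\end{equation*}
The conic $Z_{\eta'}\subset\PP^3_R$ has $\Hoh^0(\OO)=R$ and $\Hoh^0(\OO(1))=R^4/Rf_{\eta'}$.
So, the right-hand side is the annihilator in $R$ of the class of $f_\eta$ in $R^4/Rf_{\eta'}$.
The coordinates of this class generate the ideal of the locus in $\Spec R$ where $\eta=\eta'$.
The same base change on $Y$ identifies the annihilator of this ideal with
$\Hom_Y(\OO_\eta,\OO_{\eta'})$. Comparing dimensions, we see that $\Phi$ is fully faithful on
torsion sheaves.

An exact fully faithful functor is injective on $\Ext^1$, and here the dimensions agree by
Serre duality. Torsion sheaves form a spanning class, so $\Phi$ is fully faithful
by~\cite[Proposition 1.49]{huybrechts}. It is an equivalence by Lemma~\ref{lem:surjective}.
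\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partners}]
A curve $Y$ derived equivalent to $X$ has an alternating Euler form, so it has genus $1$. By
Proposition~\ref{prop:necessary} and Lemma~\ref{lem:pointed},
$(J_Y,\alpha_Y)\cong(J_X,\alpha_X)$. So, there is a pointed equivalence
$\Db(Y)\rightarrow\Db(X)$. Now apply Theorem~\ref{thm:pointed} and Example~\ref{ex:transpose}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:allcurves}]
If the genus is not $1$, then $\deg\omega\neq0$. As in the argument of Bondal and Orlov, the
indecomposable objects of rank $0$ are then exactly those with $F\otimes\omega\cong F$.
Equivalences commute with Serre functors, so Lemma~\ref{lem:birational} applies. In genus $1$,
use Theorem~\ref{thm:partners}.
\end{proof}

\section{Derived equivalences of genus $1$ fibrations}\label{sec:fibrations}

Let $V$ be a smooth projective variety of dimension $n$ over an algebraically closed field.
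Suppose that $\omega_V^\epsilon$ is semiample of Iitaka dimension $n-1$, where $\epsilon=\pm1$.
Let
\begin{equation*}
V\rightarrow B=\mathrm{Proj}\bigoplus_{i\geq0}\Hoh^0(V,\omega_V^{\epsilon i})
\end{equation*}
be the associated fibration, and let $k$ be the function field of $B$. The generic fiber
$V_\eta$ is a curve over $k$ in our sense. Its dualizing sheaf is torsion, so it has genus $1$.
The following reduction to generic fibers uses the method of Toda~\cite{toda}, and it works in
any characteristic.

\begin{proposition}\label{prop:generic}
If $W$ is smooth and projective and $\Phi:\Db(V)\rightarrow\Db(W)$ is an equivalence, then
$\omega_W^\epsilon$ is semiample and defines a fibration over the same base $B$. Moreover,
$\Db(V_\eta)\simeq\Db(W_\eta)$ as $k$-linear categories.
\end{proposition}

\begin{proof}
By Orlov's theorem, $\Phi$ has a kernel $P$, and $P\otimes\omega_V\cong P\otimes\omega_W$;
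see~\cite[Chapter 5]{huybrechts}. Composition with $P$ is an equivalence on categories of
kernels. So, multiplication identifies both $\Hoh^0(V,\omega_V^i)$ and $\Hoh^0(W,\omega_W^i)$
with $\Hom(P,P\otimes\omega_V^i)$. We obtain an isomorphism of graded rings $s\mapsto s'$,
together with natural isomorphisms $\Phi(F\otimes\omega_V^i)\cong\Phi(F)\otimes\omega_W^i$ that
carry multiplication by $s$ to multiplication by $s'$.

A complex is supported on the zero locus of $s$ exactly when some power of $s$ acts on it by
zero. Hence $\Phi$ matches these complexes with the ones supported on the zero locus of $s'$.
In particular, a pluricanonical or pluri-anticanonical system is base point free on $W$
whenever it is so on $V$, and this proves the first statement. It also follows that $\Phi$
matches the complexes whose support does not dominate $B$. The Verdier quotients by these
subcategories are $\Db(V_\eta)$ and $\Db(W_\eta)$. The induced equivalence is $k$-linear,
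because each element of $k$ is a ratio of two sections of the same degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibrations}]
The function field of $W$ is that of the curve $W_\eta$. By Proposition~\ref{prop:generic} and
Theorem~\ref{thm:partners}, there are at most two possibilities for $W_\eta$. If the
characteristic is not $2$, or if $V_\eta$ has multiplicity $1$, then $W_\eta\cong V_\eta$.
\end{proof}

\end{document}
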